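\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\title{Every local metric of the Gaussian free field is determined by the field:
short proofs of the Gwynne--Miller theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne and Miller proved two theorems on local metrics of the Gaussian free
field: a criterion for such a metric to be determined by the field, and a
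criterion for a Lipschitz comparison between two such metrics. We give short,
self-contained proofs of both. For the first, no criterion is needed: every
local metric is determined by the field, because growing a metric ball produces
a continuous martingale of finite variation. The second follows, with an
explicit probability threshold, from a product bound for events in disjoint
annuli and a continuity argument along a path.
\end{abstract}

\section{Introduction}

\subsection{Definitions}

We use the definitions of \cite{GM}. Let $U\subset\C$ be open and connected.
Throughout, a \emph{metric} on $U$ is a length metric which induces the Euclidean
topology (a ``continuous length metric'' in \cite{GM}). For open $V\subset U$,
the \emph{internal metric} $D_V(x,y)$ is the infimum of the $D$-lengths of paths
in $V$ from $x$ to $y$. It agrees with $D$ near the diagonal, so it is continuous
on each component of $V$. Distances between sets are infima, and ``determined
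by'' means measurable up to null sets.

A \emph{GFF on $U$} is a zero-boundary Gaussian free field, or the restriction to
$U$ of a whole-plane field normalized by a circle average. We write $h_r(z)$ for
the average of $h$ over the Euclidean circle $\partial B_r(z)$. The restriction
of $h$ to a closed set stands for the intersection of the $\sigma$-algebras
generated by its restrictions to the $\ep$-neighborhoods of that set.

A random metric $D$ coupled with a GFF $h$ on $U$ is \emph{local for $h$} if, for
every open $V\subset U$,
\begin{equation}\label{local}
D_V\ \text{ is conditionally independent of }\
\bigl(h|_{U\setminus V},\,D_{U\setminus\ol V}\bigr)\ \text{ given }\ h|_V .
\end{equation}
Two metrics $D,\wt D$ are \emph{jointly local} if \eqref{local} holds with the
pair $(D,\wt D)$ in place of $D$. They are moreover \emph{$\xi$-additive} if
$e^{-\xi h_r(z)}D$ and $e^{-\xi h_r(z)}\wt D$ are jointly local for $h-h_r(z)$
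whenever $B_r(z)\subset U$.

\subsection{Results}

\begin{thm}\label{thm:meas}
Let $h$ be a GFF on $U$ and let $D$ be local for $h$. Then $D$ is determined by
$h$. Moreover, $D_V$ is determined by $h|_V$ for every open $V\subset U$.
\end{thm}

Theorem~1.7 of \cite{GM} shows that $D$ is determined by $h$ under an extra
hypothesis: two conditionally independent copies $D,\wt D$ given $h$ must satisfy
$\wt D\le C_hD$ for a constant depending only on $h$. Corollary~1.8 of \cite{GM}
assumes instead $\xi$-additivity and an annulus estimate for the two copies.
Theorem~\ref{thm:meas} contains both results and removes these hypotheses.

For the second theorem put $A_r(z)=B_{2r}(z)\setminus\ol{B_{r/2}(z)}$ and, given
$C>0$,
\[
E_r(z)=\Bigl\{\sup_{u,v\in\partial B_r(z)}\wt D_{A_r(z)}(u,v)
\le C\,D\bigl(\partial B_{r/2}(z),\partial B_r(z)\bigr)\Bigr\}.
\]

\begin{thm}\label{thm:lip}
Let $h$ be a whole-plane GFF with $h_1(0)=0$, let $\xi\in\R$, and let $D,\wt D$
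be metrics on $U$ which are jointly local and $\xi$-additive for $h|_U$. Let
$C>0$ be deterministic and let $p=1-\frac1{2000}$. Suppose that for each compact
$K\subset U$ there is $r_K>0$ such that
\[
\P[E_r(z)]\ge p\qquad\text{for all }z\in K\text{ and }r\in(0,r_K].
\]
Then almost surely $\wt D(x,y)\le C\,D(x,y)$ for all $x,y\in U$.
\end{thm}

This is Theorem~1.6 of \cite{GM}, where $p$ is an unspecified universal constant.

\subsection{Previous proofs, and what is new}

The simplest earlier proofs that I know are those of \cite{GM}. Their methods
remain in use. The resampling argument is adapted to other models in \cite{DFH}
and \cite{BM}, and the annulus lemma is applied in \cite{Dim}. We replace each of
the three main steps of \cite{GM}.

\medskip\noindent
\emph{Measurability.} Section~5 of \cite{GM} compares $D$ with its conditional
mean, shows that paths spend no length on a randomly shifted grid, reconstructs
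$D$ from the grid squares, resamples the squares, and applies the Efron--Stein
inequality. Both the reconstruction and the resampling estimate use the
bi-Lipschitz hypothesis. We use a single martingale instead. It is a continuum
analogue of the one with which Aldous \cite[Lemma~1]{Aldous} bounds the variance
of hitting times of monotone Markov chains, including first passage times. To my
knowledge, its use for local metrics and the unconditional
Theorem~\ref{thm:meas} are new.

\medskip\noindent
\emph{Independence across scales.} Section~3 of \cite{GM} uses the Markov
property of the field and two estimates of Miller and Qian
\cite[Lemma~4.1 and Proposition~4.3]{MQ}: moment bounds for Radon--Nikodym
derivatives, and a large deviation bound for the number of scales at which the
harmonic part of the field is large. It combines these through stopping times and
a binomial comparison. We prove directly that
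$\P[\bigcap_kF_k]\le\prod_k\P[F_k]^{3/8}$ for events depending on the field,
modulo constants, in disjoint annuli. The tool is a known Gaussian H\"older
inequality \cite{CDP}, whose short proof is included. Product bounds of this kind
for free fields go back to the checkerboard estimates of Guerra, Rosen and Simon
\cite{GRS}.

\medskip\noindent
\emph{From annuli to distances.} Section~4 of \cite{GM} builds a chain of good
circles along a path and proves a topological lemma to connect them. We use one
circle at one point of the path.

\medskip
No result of \cite{GM} or \cite{MQ} is used below. Beyond basic measure theory
and calculus, we need only the definition of the GFF and its circle averages, and
It\^o's formula.

\section{Proof of Theorem \ref{thm:meas}}

We first note when a distance can be read from an internal metric. Let
$K,L\subset U$ be disjoint nonempty compact sets, with Euclidean neighborhoods
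$K^\ep,L^\ep$, and let $W\subset U$ be open. Suppose that every path from $K$ to
$L$ has a subpath from $K$ to $L$ which lies in $W$, except possibly for its
endpoints. Then
\begin{equation}\label{trim}
D(K,L)=\lim_{\ep\to0}D_W(W\cap K^\ep,\,W\cap L^\ep).
\end{equation}
Indeed, ``$\le$'' holds because $D\le D_W$ and $D$ is continuous, and ``$\ge$''
follows by trimming the ends of the subpath.

A \emph{polygon} is a finite union $Q$ of closed dyadic squares. Its interior is
denoted $Q^\circ$. The following statement does not involve the field.

\begin{prop}\label{prop:det}
Let $D$ be a random metric on $U$ and let $\cG$ be a $\sigma$-algebra. Suppose
that $D_{Q^\circ}$ and $D_{U\setminus Q}$ are conditionally independent given
$\cG$ for every polygon $Q\subset U$. Then $D$ is determined by $\cG$.
\end{prop}

\begin{proof}
Fix a bounded open set $V$ with $\ol V\subset U$ and a point $z\in V$. The main
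task is to show that $T=D(z,\partial V)$ is determined by $\cG$.

\medskip\noindent
\emph{Step 1: a continuous process of finite variation.} For $t\ge0$ let
\[
\cB_t=\{x\in U: D(z,x)\le t\wedge T\},\qquad
\cF_t=\cG\vee\sigma(\cB_s:s\le t).
\]
Since $D$ is a length metric, $\cB_t$ is a compact subset of $\ol V$ and
\begin{equation}\label{ball}
D(\cB_t,x)=\bigl(D(z,x)-t\wedge T\bigr)_+\qquad(x\in U).
\end{equation}
Hence $t\mapsto\cB_t$ is continuous for the Hausdorff distance of $D$, and so,
by compactness of $\ol V$, for the Euclidean one. Also
$\{T>t\}=\{\cB_t\subset V\}$, so $T$ is a stopping time.

Fix a regular conditional law of the continuous function $D$ given $\cG$, and
use it to define, simultaneously for all nonempty compact $K\subset\ol V$,
\[
g(K)=\E\bigl[e^{-D(K,\partial V)}\bigm|\cG\bigr].
\]
The function $g$ is increasing in $K$, and it is Hausdorff continuous by bounded
convergence. Therefore
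\[
M_t=e^{-(t\wedge T)}\,g(\cB_t)
\]
is a product of two continuous, monotone, adapted processes with values in
$[0,1]$. So $M$ is continuous and has total variation at most $2$.

\medskip\noindent
\emph{Step 2: $M$ is a martingale.} Fix $t$. We claim that
\begin{equation}\label{markov}
\E\bigl[e^{-D(\cB_t,\partial V)}\bigm|\cF_t\bigr]=g(\cB_t).
\end{equation}
On $\{T\le t\}$ the ball meets $\partial V$ and both sides equal $1$. To treat
$\{T>t\}$, let $Q_n$ be the union of the closed dyadic squares of side $2^{-n}$
which meet $\cB_t$. Then $\cB_t\subset Q_n^\circ$, and $Q_n\to\cB_t$ in Hausdorff
distance.

Fix a polygon $Q\subset V$ with $z\in Q^\circ$. By \eqref{trim}, the event
$\{\cB_t\subset Q^\circ\}=\{D(z,\partial Q)>t\}$ is determined by $D_{Q^\circ}$.
On this event $\cB_s=\{x\in Q^\circ:D_{Q^\circ}(z,x)\le s\}$ for all $s\le t$. So
for every $F\in\cF_t$,
\[
F\cap\{Q_n=Q\}\in\cG\vee\sigma(D_{Q^\circ}).
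\]
On the other hand, $D(Q,\partial V)$ is determined by $D_{U\setminus Q}$, again
by \eqref{trim}. Conditional independence gives
\[
\E\bigl[e^{-D(Q,\partial V)};\,F\cap\{Q_n=Q\}\bigr]
=\E\bigl[g(Q);\,F\cap\{Q_n=Q\}\bigr].
\]
Sum over these $Q$ and let $n\to\infty$. The events $\{Q_n\subset V\}$ increase
to $\{T>t\}$, so bounded convergence proves \eqref{markov}.

By \eqref{ball}, $T=t\wedge T+D(\cB_t,\partial V)$. Thus \eqref{markov} says that
$M_t=\E[e^{-T}\mid\cF_t]$.

\medskip\noindent
\emph{Step 3: conclusion.} A continuous martingale of finite variation is
constant. Explicitly, along partitions of $[0,t]$ with mesh tending to zero,
\[
\E(M_t-M_0)^2=\E\sum_i(M_{t_{i+1}}-M_{t_i})^2
\le2\,\E\max_i|M_{t_{i+1}}-M_{t_i}|\longrightarrow0 .
\]
Since $M_t=e^{-T}$ for $t\ge T$, we get $e^{-T}=M_0=g(\{z\})$ almost surely. So
$T$ is determined by $\cG$.

It remains to recover $D$ from such exit distances. Exhaust $U$ by increasing
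bounded open sets $O_m$ with $\ol{O_m}\subset U$. For distinct rational points
$x,y\in O_m$, apply the above with $z=x$, first to $V=O_m$ and then to
$V=O_m\setminus\{y\}$. This shows that $\cG$ determines $D(x,\partial O_m)$ and
$D(x,y)\wedge D(x,\partial O_m)$. Hence it determines
\[
\delta_m(x,y)=
\begin{cases}
D(x,y)&\text{if }D(x,y)<D(x,\partial O_m),\\
\infty&\text{otherwise.}
\end{cases}
\]
For rational $x,y\in U$ we have $D(x,y)=\inf\sum_i\delta_m(x_{i-1},x_i)$, the
infimum being over $m$ and over finite chains of rational points of $O_m$ from
$x$ to $y$. Here ``$\le$'' is the triangle inequality. For ``$\ge$'', any path
from $x$ to $y$ lies in some $O_m$, at positive $D$-distance from
$\partial O_m$. Subdivide it finely and move the intermediate points slightly to
make them rational. So $\cG$ determines $D$ at rational pairs, and hence
everywhere by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
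Let $V\subset U$ be open with boundary of zero area. Then $h|_V$ and
$h|_{U\setminus V}$ together determine $h$. Indeed, every test function is an
$L^2$ limit of its products with smooth cutoffs vanishing near $\partial V$, and
$\Var(h,\phi)\le c_K\|\phi\|_{L^2}^2$ for $\phi$ supported in a compact set
$K\subset U$. So \eqref{local} says that
\begin{equation}\label{local2}
\text{the law of $D_V$ given $(h,D_{U\setminus\ol V})$ equals its law given $h|_V$.}
\end{equation}
In particular $D_V$ and $D_{U\setminus\ol V}$ are conditionally independent given
$h$. Taking $V=Q^\circ$, Proposition~\ref{prop:det} shows that $h$ determines
$D$. The conditional law in \eqref{local2} is therefore a point mass, so $h|_V$
determines $D_V$. Finally, any open $V$ is an increasing union of interiors $V_n$
of polygons, and $D_V=\lim_nD_{V_n}$.
\end{proof}

\section{A product bound for disjoint annuli}

The next lemma is a case of the Gaussian H\"older inequality of Chen, Dafnis and
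Paouris \cite[Theorem~1(i)]{CDP}, which is a form of the Brascamp--Lieb
inequality. We prove it by the method that Neveu \cite{Neveu} used for
hypercontractivity. See \cite{Lehec} for a related argument.

\begin{lem}\label{lem:holder}
Let $q\ge1$, and let $H_1,\dots,H_n$ be linear spaces of jointly Gaussian
centered random variables such that $\Var(\sum_kX_k)\le q\sum_k\Var X_k$ whenever
$X_k\in H_k$. If $F_k\in\sigma(H_k)$, then
$\P[\bigcap_kF_k]\le\prod_k\P[F_k]^{1/q}$.
\end{lem}

\begin{proof}
Each $1_{F_k}$ is a limit in probability of functions $f_k$ of finitely many
elements of $H_k$, with $f_k$ smooth, with bounded derivatives, and with
$0<\inf f_k\le\sup f_k\le1$. So it suffices to prove
$\E\prod_kf_k^{1/q}\le\prod_k(\E f_k)^{1/q}$ for such functions.

Realize the finitely many variables involved as $v\cdot\beta_1$, where $\beta$ is
a standard Brownian motion in some $\R^m$. Let $L_k\subset\R^m$ be the span of
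the vectors $v$ coming from $H_k$. Then $f_k=f_k(\beta_1)$ depends only on the
projection of $\beta_1$ to $L_k$, and $|\sum_kv_k|^2\le q\sum_k|v_k|^2$ whenever
$v_k\in L_k$.

Put $u_k(t,x)=\E f_k(x+\beta_{1-t})$ and $a_k(t)=\nabla\log u_k(t,\beta_t)$. The
process $a_k$ is bounded and takes values in $L_k$. It\^o's formula for the
positive martingale $u_k(t,\beta_t)$ gives
\[
\frac{f_k}{\E f_k}
=\exp\Bigl(\int_0^1a_k\cdot d\beta-\frac12\int_0^1|a_k|^2\,dt\Bigr).
\]
The process $a=q^{-1}\sum_ka_k$ satisfies $|a|^2\le q^{-1}\sum_k|a_k|^2$. Hence
\[
\prod_k\Bigl(\frac{f_k}{\E f_k}\Bigr)^{1/q}
\le\exp\Bigl(\int_0^1a\cdot d\beta-\frac12\int_0^1|a|^2\,dt\Bigr),
\]
and the right side has expectation $1$.
\end{proof}

Now let $h$ be a whole-plane GFF, and write
$\cE_A(f)=\frac1{2\pi}\int_A|\nabla f|^2$. By definition, the variables
$(h,\phi)$, for test functions with $\int\phi=0$, are jointly Gaussian and
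centered, with standard deviation
\begin{equation}\label{dual}
\|\phi\|_*=\sup\Bigl\{\int f\phi:\ \cE_\C(f)\le1\Bigr\}.
\end{equation}
By density, the supremum is the same over smooth $f$ and over locally Lipschitz
$f$. For open $A$ let
\[
H(A)=\Bigl\{(h,\phi):\ \phi\in C_c^\infty(A),\ \int\phi=0\Bigr\}.
\]
Thus $\sigma(H(A))$ describes $h|_A$ modulo additive constants.

\begin{prop}\label{prop:product}
If the annuli $A_k=A_{r_k}(z_k)$, $1\le k\le n$, are disjoint and
$F_k\in\sigma(H(A_k))$, then
\[
\P\Bigl[\bigcap_kF_k\Bigr]\le\prod_k\P[F_k]^{3/8}.
\]
\end{prop}

\begin{proof}
For a smooth function $f$ on $\C$, let $f_k$ equal $f$ on $\ol{A_k}$ and be the
bounded harmonic extension elsewhere. We check below that
\begin{equation}\label{ext}
\cE_\C(f_k)\le\tfrac83\,\cE_{A_k}(f).
\end{equation}
Let $\phi_k\in C_c^\infty(A_k)$ have mean zero and suppose $\cE_\C(f)\le1$. The
annuli are disjoint, so $\sum_k\cE_\C(f_k)\le\frac83$. By \eqref{dual} and
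Cauchy--Schwarz,
\[
\int f\sum_k\phi_k=\sum_k\int f_k\phi_k
\le\sum_k\cE_\C(f_k)^{1/2}\|\phi_k\|_*
\le\Bigl(\frac83\sum_k\|\phi_k\|_*^2\Bigr)^{1/2}.
\]
Taking the supremum over $f$ shows that Lemma~\ref{lem:holder} applies with
$q=8/3$.

To check \eqref{ext}, write $f(z_k+r_ke^{s+i\theta})=\sum_ju_j(s)e^{ij\theta}$
for $|s|\le b:=\log2$. The $j$th mode has energy
$e_j=\int_{-b}^b(|u_j'|^2+j^2|u_j|^2)\,ds$ in $A_k$. Its extension
$u_j(\pm b)e^{-|j|(|s|-b)}$ has energy
$e_j^{\rm out}=|j|(|u_j(b)|^2+|u_j(-b)|^2)$ outside $A_k$. The function
$w(s)=j\tanh(js)$ satisfies $w'=j^2-w^2$, so
\[
(w|u_j|^2)'=|u_j'|^2+j^2|u_j|^2-|u_j'-wu_j|^2\le|u_j'|^2+j^2|u_j|^2 .
\]
Integrate over $[-b,b]$. Since $w(b)=-w(-b)\ge|j|\tanh b=\frac35|j|$, we get
$e_j^{\rm out}\le\frac53e_j$. Summing over $j$ gives \eqref{ext}.
\end{proof}

The last computation serves only to make $p$ explicit. The Sobolev extension
theorem, the Poincar\'e inequality and scale invariance give an extension $f_k$
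satisfying \eqref{ext} with some universal constant, and that is enough for some
universal $p$.

\section{Proof of Theorem \ref{thm:lip}}

\begin{lem}\label{lem:path}
Let $D,\wt D$ be deterministic metrics on $U$. Call $(z,r)$ good if
$\ol{B_r(z)}\subset U$ and
\[
\diam_{\wt D}\partial B_r(z)\le C\,D\bigl(\partial B_{r/2}(z),\partial B_r(z)\bigr).
\]
If every point of $U$ lies in $B_{r/2}(z)$ for good pairs $(z,r)$ with
arbitrarily small $r$, then $\wt D\le CD$.
\end{lem}

\begin{proof}
Let $P:[0,\ell]\to U$ be a path from $x$ to $y$ parametrized by $D$-length, and
let $\ep>0$. Let $t$ be the largest time such that
\begin{equation}\label{last}
\wt D(x,P(t))\le Ct+\ep .
\end{equation}
It suffices to show that $P(t)=y$. Then $\wt D(x,y)\le C\ell+\ep$, and we can
take the infimum over $P$ and $\ep$.

Suppose $P(t)\ne y$. Then $t<\ell$, so equality holds in \eqref{last} by
continuity, and hence $P(t)\ne x$. Choose a good pair with $P(t)\in B_{r/2}(z)$
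and with $r$ so small that $x$ and $y$ lie outside the circle
$S=\partial B_r(z)$. The path reaches $S$ at some time $t'>t$, and it meets
$\partial B_{r/2}(z)$ between $t$ and $t'$. So $\diam_{\wt D}S\le C(t'-t)$. Every
path from $x$ to $P(t)$ meets $S$ and $\wt D$ is a length metric, so
$\wt D(x,S)\le\wt D(x,P(t))$. Therefore
\[
\wt D(x,P(t'))\le\wt D(x,S)+\diam_{\wt D}S\le Ct'+\ep,
\]
contradicting the maximality of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Suppose $\ol{B_{2r}(z)}\subset U$, and put $A=A_r(z)$ and $c=e^{-\xi h_r(z)}$.
The event $E_r(z)$ is unchanged when both metrics are multiplied by $c$, so by
\eqref{trim} it is determined by $cD_A$ and $c\wt D_A$. By $\xi$-additivity and
Theorem~\ref{thm:meas}, these are determined by $(h-h_r(z))|_A$. For
$\phi\in C_c^\infty(A)$, the variable $(h-h_r(z),\phi)$ is a limit of elements of
$H(A)$, as one sees by smoothing the uniform measure on
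$\partial B_r(z)\subset A$. Thus $E_r(z)$ is determined by $H(A_r(z))$.

Fix a compact $K\subset U$, and fix $m$ so large that $4^{-m}\le r_K$ and
$B_{4^{-m}}(z)\subset U$ for all $z\in K$. For each $z$ the annuli
$A_{4^{-k}}(z)$ are disjoint. So for $z\in K$ and $n>m$,
Proposition~\ref{prop:product} gives
\[
\P\bigl[E_{4^{-k}}(z)\text{ fails for all }m<k\le n\bigr]\le\lambda^{n-m},
\qquad\lambda:=2000^{-3/8}<\tfrac1{16},
\]
where the last inequality holds because $2000^3>2^{32}$. Cover $K$ by $O(16^n)$
open disks of radius $4^{-n}/2$ centered in $K$. Outside an event of probability
$O(16^n\lambda^{n-m})$, each center $z$ has a good radius $4^{-k}$ with
$m<k\le n$. Here we used $\wt D\le\wt D_A$.

Letting $n\to\infty$, we conclude that almost surely every point of $K$ lies in
$B_{r/2}(z)$ for a good pair with $r\le4^{-m}$. This holds simultaneously for all
$K$ in a countable exhaustion of $U$ and all large $m$. Lemma~\ref{lem:path}
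completes the proof.
\end{proof}

\end{document}
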